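\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\Large\bf Linear combinations of independent variables and the second Wiener chaos: the exact order of Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the first part of the paper we show that the $p$-Wasserstein cost of adding an independent centered noise to a random variable depends, up to constants, only on the variance of the noise, provided the noise is mildly regular. In the second part we use this to determine, for all $1\le p<\infty$, the exact order of the distance between a linear combination of i.i.d.\ variables and a target with finitely many terms. This sharpens a theorem of Arras, Azmoodeh, Poly and Swan and answers their question about its optimality. On the second Wiener chaos the order is explicit for every target of finite rank, and it changes with the rank and the signs of the eigenvalues. For the generalized Rosenblatt variable at distance $\eta$ from the critical corner, the known $2$-Wasserstein bound $\eta^{1/2}$ is replaced by the exact rate $\eta^{3/2}/\sqrt{\log(1/\eta)}$.
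\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $W_1,W_2,\dots$ be i.i.d.\ random variables with mean $0$, variance $1$ and finite moments of all orders. Consider
\begin{equation}\label{eq:setting}
F=\sum_{k\ge1}\alpha_kW_k,\qquad F_\infty=\sum_{k=1}^qa_kW_k,\qquad \sum_k\alpha_k^2=\sum_ka_k^2=1,
\end{equation}
where $q\ge1$ and $a_1,\dots,a_q$ are non-zero. Write $b_1,\dots,b_d$ for their distinct values, put $P(x)=x\prod_{j=1}^d(x-b_j)$, and set
\begin{equation}\label{eq:DM}
\Delta=\Delta(F)=\sum_kP(\alpha_k)^2,\qquad
M=M(F)=\max_{2\le r\le 2d+2}\Big|\sum_k\alpha_k^r-\sum_ka_k^r\Big|.
\end{equation}
The cumulants of $F$ are $\kappa_r(F)=\kappa_r(W_1)\sum_k\alpha_k^r$. So, if the relevant cumulants of $W_1$ are non-zero, $\Delta$ is a linear combination of cumulants of $F$, and $M$ is comparable to $\max_{r\le2d+2}|\kappa_r(F)-\kappa_r(F_\infty)|$.

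The main example is the second Wiener chaos, where $W_k=(N_k^2-1)/\sqrt2$ with $N_k$ standard Gaussian. There, convergence to $F_\infty$ was characterized by finitely many cumulants in \cite{NPo,APP}. Arras, Azmoodeh, Poly and Swan \cite[Theorem 3.1]{AAPS16} proved a quantitative version for general $W_1$ and distinct $a_k$: under a non-vanishing assumption on the cumulants of $W_1$, the $2$-Wasserstein distance satisfies
\begin{equation}\label{eq:old}
\WW_2(F,F_\infty)\le C\Big(\sqrt{\Delta}+\sum_{r=2}^{q+1}|\kappa_r(F)-\kappa_r(F_\infty)|\Big).
\end{equation}
In \cite{AAPS19} they added a lower bound of order $\Delta$ on the second chaos and left the optimal order open. They also asked whether $\WW_2(F,F_\infty)$ is equivalent to the $\ell^2$ distance $d_\sigma(\alpha,a)$ between the coefficient sequences, minimized over rearrangements.

For Gaussian targets, Nourdin and Peccati \cite{NP} removed the analogous square root. Azmoodeh, Eichelsbacher and Knichel \cite{AEK} did so on the second chaos for gamma targets, and Azmoodeh, Eichelsbacher and Th\"ale \cite{AET} for variance-gamma targets. These two results concern the weaker distance
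\[
d_2(X,Y)=\sup\{|\E h(X)-\E h(Y)|:\ \|h'\|_\infty\le1,\ \|h''\|_\infty\le1\},
\]
and their chaotic targets have at most two distinct eigenvalues. The Wasserstein bounds known to us for non-Gaussian targets of this kind, including those of \cite{ET,Gaunt} for $\WW_1$, keep the square root.

\subsection{Purpose of this paper}

We look for an expression that bounds $\WW_p(F,F_\infty)$ from above and from below, uniformly in $F$. Neither $\sqrt\Delta$ nor $M$ does this in general. What is missing is the smoothness of the target, which we measure by
\begin{equation}\label{eq:omega}
\omega_p(\eps)=\WW_p(F_\infty+\eps G,F_\infty)\le \eps\|G\|_p ,
\end{equation}
where $G$ is an independent standard Gaussian variable.

\subsection{Overview of the results}

Theorem \ref{thm:main} states that, for distinct $a_k$,
\begin{equation}\label{eq:intro}
\WW_p(F,F_\infty)\asymp M+\omega_p(\sqrt\Delta),\qquad 1\le p<\infty .
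\end{equation}
The upper bound needs no further assumption on $W_1$. The lower bound holds under a cumulant condition that makes the coefficients identifiable, as soon as the law of $W_1$ is not purely singular continuous. A counterexample shows that the last restriction cannot simply be dropped.

Theorem \ref{thm:chaos} makes \eqref{eq:intro} explicit on the second chaos and also allows repeated eigenvalues. For $p=2$ and small $\Delta$, the second term of \eqref{eq:intro} has the following order.
\begin{center}
\begin{tabular}{lccccc}
\toprule
&$q=1$&$q=2$&$q=3$&$q=4$&$q\ge5$\\
\midrule
$a_k$ of one sign&$\Delta^{5/8}$&$\Delta^{3/4}$&$\Delta^{7/8}$&$\Delta|\log\Delta|^{1/2}$&$\Delta$\\
$a_k$ of both signs&&$\Delta^{3/4}|\log\Delta|^{-1/2}$&$\Delta|\log\Delta|^{1/2}$&$\Delta$&$\Delta$\\
\bottomrule
\end{tabular}
\end{center}

Section \ref{sec:noise} studies independent perturbations of an arbitrary random variable. Section \ref{sec:main} contains the main theorems, their applications and their proofs.

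We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Unless stated otherwise, constants depend only on $p$, the $a_k$ and the law of $W_1$. In sums such as $X+\eps R$ the summands are independent. The distribution function and the characteristic function of $X$ are denoted by $\Phi_X$ and $\varphi_X$.

\section{Wasserstein distance and independent perturbations}\label{sec:noise}

\subsection{Overview of known results}

Fix $1\le p<\infty$. For $X,Y\in L^p$, the distance $\WW_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings. The quantile coupling attains it, and $\WW_1(X,Y)=\int|\Phi_X-\Phi_Y|$; see \cite{BL}. Adding the same independent variable to $X$ and $Y$ does not increase $\WW_p$.

We need a one-dimensional form of the comparison between $\WW_p$ and weighted negative Sobolev norms. Part (i) below is known, see \cite{Peyre} and \cite[Proposition 3]{LZ}. Part (ii) is a weighted variant of the converse estimate in \cite{Peyre}.

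\begin{lem}\label{lem:transport}
Let $Y,Y'\in L^p$, let $Y$ have a density $g$, and put $u=\Phi_Y-\Phi_{Y'}$.
\begin{enumerate}
\item[(i)] If $u=0$ a.e.\ on $\{g=0\}$, then $\WW_p(Y,Y')^p\le p^p\int|u|^pg^{1-p}$.
\item[(ii)] Let $K\ge1$ and let $f>0$ satisfy $g\le Kf$, $|u|\le Kf$, and $f(x+y)\le Kf(x)$ for $|y|\le1$. Then $\int|u|^pf^{1-p}\le C(K,p)\,\WW_p(Y,Y')^p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that both laws have smooth positive densities. Let $g_t$ and $x_t$ be the density and the quantile function of $(1-t)\Phi_Y+t\Phi_{Y'}$. Then $\partial_tx_t=u(x_t)/g_t(x_t)$ and $g_t\ge(1-t)g$, so
\[
\|\partial_tx_t\|_{L^p(0,1)}\le(1-t)^{1/p-1}\Big(\int|u|^pg^{1-p}\Big)^{1/p}.
\]
Integrate over $t\in(0,1)$. In general, add $\eps G$ to both variables and let $\eps\to0$. By H\"older's inequality, convolving $u$ and $g$ with the same probability law does not increase $\int|u|^pg^{1-p}$.

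(ii) We may assume $p>1$. Take expectations in
\[
|Y-Y'|^p=p(p-1)\iint_{x<y}(y-x)^{p-2}\big(\mathbf 1_{Y\le x,\,Y'>y}+\mathbf 1_{Y'\le x,\,Y>y}\big)\,dx\,dy .
\]
For any coupling, the two events have probabilities at least $\Phi_Y(x)-\Phi_{Y'}(y)$ and $\Phi_{Y'}(x)-\Phi_Y(y)$. Put $l=|u|/(2K^2f)\le1$. Between $x$ and $x\pm l(x)$, the function $\Phi_Y$ varies by at most $|u(x)|/2$. Hence the first probability is at least $u(y)/2$ if $u(y)>0$ and $y-l(y)<x<y$. The second is at least $|u(x)|/2$ if $u(x)<0$ and $x<y<x+l(x)$. This gives $\WW_p(Y,Y')^p\ge\frac p2\int|u|\,l^{p-1}$.
\end{proof}

\subsection{Fourier-based comparison of noises}

Put $\br x=1+|x|$. Let $Z$ have density $k(x)=c_p\br x^{-4p}$, and let $U$ be uniform on $[-1,1]$. For $X\in L^p$ and $\eps>0$, let $f_\eps$ be the density of $X+\eps Z$, and define
\[
u_\eps=\Phi_{X+\eps U}-\Phi_X,\qquad \NN_p(X,\eps)=\Big(\int|u_\eps|^pf_\eps^{1-p}\Big)^{1/p}.
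\]

\begin{definition}
A family $\mathcal R$ of centered random variables is \emph{bounded} if $\sup_{R\in\mathcal R}\E|R|^n<\infty$ for every $n$. It is \emph{$p$-regular} if, in addition, there is $\theta\in(0,1)$ such that each $R\in\mathcal R$, with law $\mu$, has the following properties.
\begin{enumerate}
\item[(i)] $\E R^2=1$ and $|\varphi_R(t)|\le\exp(-\theta\min(t^2,1))$ for all $t$.
\item[(ii)] If $p=1$, then $\mu*\mu=\theta\nu+(1-\theta)\nu'$ for probability laws $\nu,\nu'$ such that $\|\nu(\cdot-y)-\nu\|_{TV}\le|y|/\theta$ for all $y$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:noise}
If $\mathcal R$ is bounded, then $\WW_p(X+\eps R,X)\le C\,\NN_p(X,\eps)$ for all $X\in L^p$, $\eps>0$ and $R\in\mathcal R$. If $\mathcal R$ is $p$-regular, then also $\NN_p(X,\eps)\le C\,\WW_p(X+\eps R,X)$. The constant depends only on $p$ and $\mathcal R$.
\end{thm}

The proof adapts two ideas from approximation theory: comparing kernels by dividing their Fourier transforms \cite{Shapiro}, and iterating a smoothing operator to obtain a strong converse inequality \cite{DI}.

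\begin{proof}
By scaling we take $\eps=1$. Write $f=f_1$, $\NN=\NN_p(X,1)$ and $\beta=4p-4$. Let $\mu,\upsilon,\zeta,\gamma$ be the laws of $R,U,Z,G$, and let $\delta$ be the Dirac mass at $0$.

\medskip\noindent\textbf{Step 1}: (A weighted norm) Let $\|\cdot\|$ be the norm of $L^p(f^{1-p}dx)$. Like $k$, the function $f$ satisfies
\begin{equation}\label{eq:peetre}
\br y^{-4p}f(x)\le f(x+y)\le\br y^{4p}f(x).
\end{equation}
So translation by $y$ has operator norm at most $\br y^\beta$. For a finite signed measure $\sigma$ put $|\sigma|_\beta=\int\br y^\beta d|\sigma|$ and $[\sigma]=\|\Phi_X*\sigma\|$. The norm $|\cdot|_\beta$ is submultiplicative, and
\[
[\sigma'*\sigma]\le|\sigma'|_\beta[\sigma],\qquad \NN=[\delta-\upsilon].
\]
Both $|u_1(x)|$ and the density of $X+U$ at $x$ are at most $\Prob(|X-x|\le1)\le Cf(x)$. Lemma \ref{lem:transport}(ii) therefore gives
\begin{equation}\label{eq:NU}
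\NN\le C\,\WW_p(X+U,X)<\infty .
\end{equation}
The Gaussian density is at most $Ck$, and so is $|\Phi_G-\Phi_{G+R}|$ by Markov's inequality. After convolution with the law of $X$, the same lemma gives
\begin{equation}\label{eq:GR}
[\gamma*(\delta-\mu)]\le C\,\WW_p(X+G,X+G+R)\le Cw,\qquad w:=\WW_p(X+R,X).
\end{equation}

\medskip\noindent\textbf{Step 2}: (Upper bound) By Taylor's formula, $1-\hat\mu(t)=t^2\hat\lambda(t)$, where the positive measure $\lambda$ is defined by $\int h\,d\lambda=\E[R^2\int_0^1(1-v)h(vR)\,dv]$. Note that $|\lambda|_\beta\le|\mu|_{\beta+2}$. With $\hat\upsilon(t)=\sin t/t$,
\[
\frac{1-\hat\mu}{1-\hat\upsilon}=(1-\hat\mu)(1+\hat\upsilon+\hat\upsilon^2+\hat\upsilon^3)+\hat\lambda\,\frac{t^2\hat\upsilon^4}{1-\hat\upsilon}.
\]
The last fraction is smooth, and it and all its derivatives are $O(t^{-2})$ at infinity. It is thus the Fourier transform of a rapidly decreasing function. Hence $\delta-\mu=\sigma*(\delta-\upsilon)$ with $|\sigma|_\beta\le C|\mu|_{\beta+2}$, and so $[\delta-\mu]\le C\NN$. The same holds for $\zeta$, because $|\zeta|_{\beta+2}<\infty$. Apply Lemma \ref{lem:transport}(i) twice with $Y=X+Z$:
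\[
w\le\WW_p(X+Z,X+R)+\WW_p(X+Z,X)\le p[\zeta-\mu]+p[\zeta-\delta]\le C\NN .
\]

\medskip\noindent\textbf{Step 3}: (Iteration) Now let $\mathcal R$ be $p$-regular, and let $S$ be the sum of $m$ independent copies of $R$. Then $\WW_p(X+S,X)\le mw$, so
\[
\WW_p(X+U,X)\le2mw+\WW_p(X+S+U,X+S).
\]
By Step 2 the last term is at most $C\NN_p(X+S,1)$. By \eqref{eq:peetre} and Jensen's inequality, the density of $X+S+Z$ is at least $(1+m)^{-4p}f$. With \eqref{eq:NU} we obtain
\begin{equation}\label{eq:iter}
\NN\le Cmw+Cm^\beta[\mu^{*m}*(\delta-\upsilon)].
\end{equation}
Fix an even Schwartz function $\chi$ such that $0\le\hat\chi\le1$, $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. For $0<h\le1$ put $\chi_h=h^{-1}\chi(\cdot/h)$. Then
\[
\mu^{*m}*(\delta-\upsilon)=\sigma_1*(\delta-\upsilon)+\mu^{*m}*\sigma_2*\gamma*(\delta-\mu),
\]
where
\[
\sigma_1=\mu^{*m}*(\delta-\chi_h),\qquad \hat\sigma_2(t)=\hat\chi(ht)\,e^{t^2/2}\,\frac{1-\hat\upsilon(t)}{t^2\hat\lambda(t)} .
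\]
Uniformly over $\mathcal R$, each derivative of $\hat\lambda$ is bounded, and $|\hat\lambda|$ is bounded below on $[-2/h,2/h]$ by regularity. So $|\sigma_2|_\beta\le C_h$. Let $A_{m,h}$ be the norm of convolution by $\sigma_1$ on $L^p(f^{1-p}dx)$. From \eqref{eq:GR} and \eqref{eq:iter},
\begin{equation}\label{eq:absorb}
\NN\le C_{m,h}\,w+Cm^\beta A_{m,h}\,\NN ,
\end{equation}
where $C$ does not depend on $m$ or $h$.

\medskip\noindent\textbf{Step 4}: (Absorbing the last term) Suppose $p>1$ and take $h=1$. Convolution by $\sigma_1$ has norm at most $e^{-\theta m}$ on $L^2(dx)$, and at most $C$ on $L^1(dx)$ and $L^\infty(dx)$. By the Riesz--Thorin theorem its norm on $L^p(dx)$ is at most $Ce^{-cm}$. Its norm on $L^p(f^{2-2p}dx)$ is at most $|\sigma_1|_{2\beta}\le Cm^{2\beta}$. By interpolation with change of measure \cite{SW}, the norm on $L^p(f^{1-p}dx)$ is at most the geometric mean of these two norms. Thus $A_{m,1}\le Cm^\beta e^{-cm/2}$.

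Suppose $p=1$, so that $\beta=0$ and there is no weight. For $m=2n$ write $\mu^{*m}=(1-\theta)^n(\nu')^{*n}+\nu*\nu''$, where $\nu''$ is a positive measure of mass at most $1$. Since $\|\nu-\nu*\chi_h\|_{TV}\le Ch$, we get $A_{m,h}\le C((1-\theta)^n+h)$.

In both cases we can choose $m$ and $h$, independently of $X$ and $R$, so that the last term of \eqref{eq:absorb} is at most $\NN/2$. As $\NN$ is finite, $\NN\le Cw$.
\end{proof}

The family $\{G\}$ is $p$-regular and $\{tG:0\le t\le K\}$ is bounded. Therefore
\begin{equation}\label{eq:doubling}
\omega_p(\eps)\asymp\NN_p(F_\infty,\eps),\qquad \omega_p(\eps')\le C_K\,\omega_p(\eps)\quad\text{if }\eps'\le K\eps .
\end{equation}

\subsection{Perturbations of Gaussian quadratic forms}

Call $(a_1,\dots,a_q)$ \emph{definite} if all $a_k$ have the same sign, and \emph{indefinite} otherwise. Put $L=\log(e+1/\eps)$ and $\Omega_p(0)=0$. In the definite case set
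\begin{equation}\label{eq:def}
\Omega_p(\eps)=\begin{cases}\eps^{1+q/(2p)}&\text{if }q<2p,\\ \eps^2L^{1/p}&\text{if }q=2p>2,\\ \eps^2&\text{otherwise.}\end{cases}
\end{equation}
In the indefinite case set
\begin{equation}\label{eq:indef}
\Omega_p(\eps)=\begin{cases}\eps^2L&\text{if }q=2,\ p=1,\\ \eps^{1+1/p}L^{1/p-1}&\text{if }q=2,\ p>1,\\ \eps^2L^{1/2}&\text{if }q=3,\ p=2,\\ \eps^{3/2+1/p}&\text{if }q=3,\ p>2,\\ \eps^2&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop:modulus}
Let $X=\sum_{k\le q}a_kN_k^2$ with all $a_k\ne0$. Then $\WW_p(X+\eps G,X)\asymp\Omega_p(\eps)$ for $\eps\ge0$ in any bounded interval.
\end{prop}

\begin{proof}
Both sides are continuous and positive for $\eps>0$, so we may take $\eps$ small. The lower bound of order $\eps^2$ always holds, since $|\varphi_X(1)|(1-e^{-\eps^2/2})\le\WW_1(X+\eps G,X)$. For the other bounds we use Theorem \ref{thm:noise} and write $\NN_p(X,\eps)^p=I_0+I_1$, where $I_0$ is the integral over $|x|<2\eps$.

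The density $g$ of $X$ is smooth away from $0$, as the formulas below show. For $|x|\ge2\eps$, Taylor's formula gives
\begin{equation}\label{eq:u}
u_\eps(x)=\int_{-\eps}^\eps\frac{(\eps-|t|)^2}{4\eps}\,g'(x+t)\,dt .
\end{equation}
By H\"older's inequality and the bound $\int_{x-\eps}^{x+\eps}g\lesssim\eps f_\eps(x)$,
\begin{equation}\label{eq:J}
I_1\lesssim\eps^{2p}J,\qquad J=\int_{|x|\ge\eps,\ g>0}|g'|^pg^{1-p}.
\end{equation}

\emph{Definite case.} By symmetry let all $a_k>0$. Write $X=TA$ with $T=\sum_kN_k^2$. The variable $A$ is independent of $T$ and lies between $\min a_k$ and $\max a_k$. So, for $x>0$,
\begin{equation}\label{eq:g}
g(x)=x^{q/2-1}H(x),\qquad H(x)=c_q\E\big[A^{-q/2}e^{-x/(2A)}\big],\qquad \frac{g'(x)}{g(x)}=\frac{q/2-1}x+O(1).
\end{equation}
Hence $J\lesssim1+\int_\eps^1x^{q/2-1-p}dx$, and $J\lesssim1$ if $q=2$. For $|x|<2\eps$ we have $|u_\eps(x)|\le\Prob(X\le3\eps)\lesssim\eps f_\eps(x)$, so $I_0\lesssim\eps^p\,\Prob(X\le3\eps)\lesssim\eps^{p+q/2}$. This proves the upper bounds.

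For the lower bounds let $q\le2p$. Since $H$ is bounded, $f_\eps(x)\lesssim\E|x-\eps Z|^{q/2-1}$. On $(-\eps/2,0)$ we thus have $f_\eps\lesssim\eps^{q/2-1}$, while $u_\eps\ge\frac18\Phi_X(\eps/4)\gtrsim\eps^{q/2}$. So $I_0\gtrsim\eps^{p+q/2}$. If $q=2p>2$, then \eqref{eq:u} and \eqref{eq:g} give $u_\eps(x)\gtrsim\eps^2x^{p-2}$ on $[2\eps,x_0]$ for a fixed $x_0>0$. There $f_\eps(x)\lesssim x^{p-1}$, so $I_1\gtrsim\eps^{2p}L$.

\emph{Indefinite case.} Write $X=X_+-X_-$, with independent positive definite forms of ranks $m,n\ge1$ and densities $g_\pm$. For $x>0$,
\[
g(x)=\int_0^\infty g_+(x+y)g_-(y)\,dy,\qquad g'(x)=\int_0^\infty g_+'(x+y)g_-(y)\,dy,
\]
and symmetric formulas hold for $x<0$. By \eqref{eq:g}, $|g'|\lesssim g$ on $|x|\ge1$, and $g\gtrsim1$ on $[-1,1]$. For $0<x\le1$ we also get $|g'(x)|\lesssim1+\int_0^1(x+y)^{m/2-2}y^{n/2-1}dy$. Splitting the integral at $y=x$ shows that, for $0<|x|\le1$,
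\begin{equation}\label{eq:gprime}
|g'(x)|\lesssim|x|^{q/2-2}\quad(q=2,3),\qquad |g'(x)|\lesssim\log(e/|x|)\quad(q\ge4).
\end{equation}
If $q\le3$ we may assume $m=1$. Then $g_+$ is decreasing and $-g_+'(z)\gtrsim z^{-3/2}$ on $(0,2]$. Keeping only $y<x$ gives $-g'(x)\gtrsim x^{q/2-2}$ on $(0,1]$. By \eqref{eq:u},
\begin{equation}\label{eq:I1low}
I_1\gtrsim\eps^{2p}(\sup f_\eps)^{1-p}\int_{2\eps}^{1/2}x^{p(q/2-2)}dx\qquad(q=2,3).
\end{equation}
Finally, since $U$ is centered, every constant $\xi$ satisfies
\begin{equation}\label{eq:osc}
|u_\eps(x)|\le\int_{-3\eps}^{3\eps}|g(y)-\xi|\,dy\qquad(|x|<2\eps).
\end{equation}

For $q\ge3$ the function $\varphi_X$ is integrable, so $g$ is bounded and continuous. Hence $\sup f_\eps\lesssim1$, and $f_\eps\gtrsim1$ on $|x|<2\eps$. Take $\xi=g(0)$ and use \eqref{eq:gprime}. If $q\ge4$, then $I_0\lesssim\eps^{2p+1}L^p$ and $J\lesssim1$. If $q=3$, then $I_0\lesssim\eps^{3p/2+1}$, and \eqref{eq:J} and \eqref{eq:I1low} give $I_1\asymp\eps^{2p}\int_\eps^1x^{-p/2}dx$. Both cases agree with \eqref{eq:indef}.

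For $q=2$ the law is variance-gamma, with density $g(x)=c_1e^{c_2x}K_0(c_3|x|)$, where $K_0$ is the modified Bessel function; see \cite{FGS}. Thus $g(x)=c_1\log(1/|x|)+O(1)$ on $[-1,1]$, and $g$ is bounded elsewhere. It follows that $\sup f_\eps\lesssim L$, and that $f_\eps\gtrsim L$ on $|x|<2\eps$. Taking $\xi=c_1\log(1/\eps)$ in \eqref{eq:osc} gives $I_0\lesssim\eps^{p+1}L^{1-p}$. By \eqref{eq:J} and \eqref{eq:I1low},
\[
L^{1-p}\int_{2\eps}^{1/2}x^{-p}dx\lesssim\eps^{-2p}I_1\lesssim1+\int_\eps^1x^{-p}\log^{1-p}(e/x)\,dx .
\]
Both ends have order $L$ if $p=1$, and $\eps^{1-p}L^{1-p}$ if $p>1$.
\end{proof}

\section{The exact order of the distance}\label{sec:main}

\subsection{Main result}

We return to \eqref{eq:setting}. The lower bounds use two conditions.
\begin{itemize}
\item[(C)] Either $\kappa_r(W_1)\ne0$ for $2\le r\le2d+2$, or $W_1$ is not Gaussian and all coefficients $\alpha_k,a_k$ are non-negative.
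\item[(R)] The law of $W_1$ has an atom or a non-zero absolutely continuous part; or else $p>1$ and Cram\'er's condition $\limsup_{t\to\infty}|\varphi_{W_1}(t)|<1$ holds.
\end{itemize}
The first alternative in (C) is the assumption of \cite{AAPS19}. The second covers all symmetric non-Gaussian laws, once the coefficients are replaced by their absolute values. Some such condition is needed, since $F$ and $F_\infty$ have the same law when $W_1$ is Gaussian.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and let $a_1,\dots,a_q$ be pairwise distinct.
\begin{enumerate}
\item[(a)] For every $F$ as in \eqref{eq:setting},
\[
\WW_p(F,F_\infty)\le C\big(M(F)+\omega_p(\sqrt{\Delta(F)})\big).
\]
\item[(b)] If {\rm(C)} and {\rm(R)} hold, then also
\[
\WW_p(F,F_\infty)\ge c\,\big(M(F)+\omega_p(\sqrt{\Delta(F)})\big).
\]
\item[(c)] For $q=1$ there is a bounded variable $W_1$ satisfying {\rm(C)} for which the inequality in {\rm(b)} fails for every $p$ and every $c>0$.
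\end{enumerate}
The constants $c,C>0$ in {\rm(a)} and {\rm(b)} do not depend on $F$.
\end{thm}

\begin{rem}\label{rem:sharp}
Near the target, $\Delta\lesssim M\lesssim\sqrt\Delta$ by Lemma \ref{lem:coef} below. In view of \eqref{eq:omega}, part (a) is therefore never of larger order than \eqref{eq:old}. Under (C), the function $\omega_p$ cannot be replaced by one of smaller order, even when (R) fails. To see this, take
\begin{equation}\label{eq:test}
F=\sqrt{1-\eps^2}\,F_\infty+\eps n^{-1/2}(W_{q+1}+\dots+W_{q+n}).
\end{equation}
For small $\eps$ we have $M\asymp\Delta\asymp\eps^2$, and $\WW_p(F,F_\infty)\gtrsim\eps^2$ by Lemma \ref{lem:coef}. The central limit theorem gives $\lim_n\WW_p(F,F_\infty)\ge\omega_p(\eps)-C\eps^2$.
\end{rem}

The next corollary answers the question of \cite{AAPS19}.

\begin{cor}
Assume {\rm(C)} and let the $a_k$ be distinct. If $W_1$ has an atom, then $\WW_p(F,F_\infty)\asymp d_\sigma(\alpha,a)$. If $W_1$ has a density, the two distances are not equivalent.
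\end{cor}

\begin{proof}
We always have $\WW_p(F,F_\infty)\lesssim d_\sigma$ by Rosenthal's inequality. If there is an atom, then $\omega_p(\eps)\asymp\eps$ by Step 2 of Section \ref{sec:proof}. The reverse inequality then follows from part (b) and Lemma \ref{lem:coef}(i).

If $W_1$ has a density, then $F_\infty$ has a density $g$, and
\[
\omega_1(\eps)\le\E\Big|\int_0^{\eps G}\|g(\cdot-t)-g\|_{L^1}\,dt\Big|=o(\eps).
\]
As $\omega_{2p}(\eps)=O(\eps)$, H\"older's inequality in the quantile coupling gives $\omega_p(\eps)=o(\eps)$. For \eqref{eq:test}, part (a) now yields $\WW_p(F,F_\infty)=o(\eps)$, whereas $d_\sigma\ge\eps$ for small $\eps$.
\end{proof}

\subsection{Idea behind the proof}

When $M$ is small, $F$ consists of $q$ terms close to those of $F_\infty$ and an independent remainder $\tau R$, with $\E R^2=1$. The proof of \eqref{eq:old} couples $F$ and $F_\infty$ term by term, and so pays $\tau$ for the remainder. But the remainder is centered, and its first-order effect cancels wherever the law of $F_\infty$ is smooth. Theorem \ref{thm:noise} shows that its true cost is $\omega_p(\tau)$, whatever its coefficients. Correcting the first $q$ terms costs $O(M)$. The two effects cannot cancel each other, because the characteristic function alone already forces a distance of order at least $M$.

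\subsection{Applications: second Wiener chaos}

Let $W_k=(N_k^2-1)/\sqrt2$. Every element of the second Wiener chaos with unit variance has the form \eqref{eq:setting}, where the $\alpha_k$ are the eigenvalues of its symmetric kernel, normalized in Hilbert--Schmidt norm. Let $\tau(F)$ be the $\ell^2$ norm of what is left of $(\alpha_k)$ after removing $q$ entries of largest modulus.

\begin{thm}\label{thm:chaos}
Let $1\le p<\infty$, and let $F_\infty$ be any target of finite rank $q$ in the second Wiener chaos, with or without repeated eigenvalues. With $\Omega_p$ as in \eqref{eq:def} and \eqref{eq:indef},
\[
\WW_p(F,F_\infty)\asymp M(F)+\Omega_p(\tau(F)),\qquad d_2(F,F_\infty)\asymp M(F),
\]
uniformly over all $F$ in the second chaos with unit variance. If the $a_k$ are distinct, $\tau(F)$ may be replaced by $\sqrt{\Delta(F)}$.
\end{thm}

Since $\tau^2\lesssim M$, with $\tau^2\asymp M$ in \eqref{eq:test}, the best bounds in terms of $M$ alone are
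\[
M\lesssim\WW_p(F,F_\infty)\lesssim\Omega_p(\sqrt M).
\]
In particular, we know exactly when the analogue of the optimal fourth moment theorem of \cite{NP} holds.

\begin{cor}
On the second chaos, $\WW_2(F,F_\infty)\asymp M(F)$ holds for all $F$ if and only if $q\ge5$, or $q=4$ and the target is indefinite. For $\WW_1$ it holds if and only if $q\ge3$, or $q=2$ and the target is definite.
\end{cor}

\begin{ex}
The degenerate $U$-statistic $F_n=(2n(n-1))^{-1/2}\sum_{i\ne j\le n}N_iN_j$ has $\alpha_1=\sqrt{1-1/n}$. For $F_\infty=W_1$ we get $\tau^2=1/n\asymp M$. So $\WW_2(F_n,F_\infty)\asymp n^{-5/8}$, whereas $\sqrt\Delta\asymp n^{-1/2}$.
\end{ex}

\begin{ex}[The Bai--Taqqu theorem]
Fix $\rho\in(0,1)$, and put $\eta_1=\eta$ and $\eta_2=\eta/\rho$. The generalized Rosenblatt variable $Z_\eta$ is the double Wiener--It\^o integral, normalized to have variance $1$, of the kernel
\[
\int_0^1(s-x_1)_+^{-1/2-\eta_1}(s-x_2)_+^{-1/2-\eta_2}\,ds .
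\]
Bai and Taqqu \cite{BT} proved that, as $\eta\downarrow0$, it converges in law to
\[
Y_\rho=a_+W_1+a_-W_2,\qquad a_\pm=\frac{c_\rho\pm1}{\sqrt{2(1+c_\rho^2)}},\qquad c_\rho=\frac{2\sqrt\rho}{1+\rho}\in(0,1).
\]
The bound $\WW_2(Z_\eta,Y_\rho)\lesssim\eta^{1/2}$ was obtained in \cite{AAPS16,AAPS19}. The target is indefinite of rank $2$, so Theorem \ref{thm:chaos} and Lemma \ref{lem:BT} below give
\[
\WW_2(Z_\eta,Y_\rho)\asymp\frac{\eta^{3/2}}{\sqrt{\log(1/\eta)}},\qquad
\WW_1(Z_\eta,Y_\rho)\asymp\eta^2\log(1/\eta),\qquad d_2(Z_\eta,Y_\rho)\asymp\eta^2 .
\]
For this corner, the arXiv version of \cite[Section 1.3]{AET} states that $d_2\asymp\eta$. Our result is consistent with that upper bound but contradicts the lower bound. As the next proof shows, the terms of order $\eta$ in the cumulants cancel after normalization.
\end{ex}

\begin{lem}\label{lem:BT}
For the target $Y_\rho$, we have $M(Z_\eta)\asymp\Delta(Z_\eta)\asymp\eta^2$ as $\eta\downarrow0$.
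\end{lem}

\begin{proof}
For $i=1,2$ put
\[
u^i_s(x)=\sqrt{2\eta_i}\,e^{-(\log4+3/2)\eta_i}(s-x)_+^{-1/2-\eta_i},\qquad e_i=\int_0^1u_s^i\,ds .
\]
For $s\ne t$ let $K_{ij}(s,t)=\int u^i_su^j_t\,dx$. With $y=\eta_i+\eta_j$, we have for $s>t$
\[
\int(s-x)_+^{-1/2-\eta_i}(t-x)_+^{-1/2-\eta_j}dx=B(\tfrac12-\eta_j,y)(s-t)^{-y},
\]
and $yB(\frac12-\eta_j,y)=\Gamma(1+y)\Gamma(\frac12-\eta_j)/\Gamma(\frac12-\eta_j+y)=1+y\log4+O(\eta^2)$. The case $s<t$ is symmetric. Hence, in $L^2([0,1]^2)$,
\begin{equation}\label{eq:K}
K_{ij}=c_{ij}+2\sqrt{\eta_i\eta_j}\,\ell+O(\eta^2),\qquad \ell(s,t)=-\log|s-t|-\tfrac32,
\end{equation}
where $c_{11}=c_{22}=1$ and $c_{12}=c_{21}=c_\rho$. All inner products below are computed from \eqref{eq:K} by Fubini's theorem.

Since $\iint\ell=0$, we get $(e_i,e_j)=c_{ij}+O(\eta^2)$. Let $\Pi$ be the orthogonal projection onto the span of $e_1,e_2$; their Gram matrix is uniformly invertible. The kernel of $Z_\eta$ is a positive multiple of
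\[
e_1\otimes e_2+D,\qquad D=\int_0^1(u^1_s-e_1)\otimes(u^2_s-e_2)\,ds .
\]
The symmetrization of $e_1\otimes e_2$ has eigenvalues $\frac12((e_1,e_2)\pm\|e_1\|\|e_2\|)=\frac12(c_\rho\pm1)+O(\eta^2)$.

Let $\tilde D$ be the symmetrization of $D$, and let $K^\circ$ denote a kernel $K$ centered in each variable. In Hilbert--Schmidt norm,
\[
\|\tilde D\|^2=\tfrac12\iint(K_{11}^\circ K_{22}^\circ+K_{12}^\circ K_{21}^\circ)=4\eta_1\eta_2\|\ell^\circ\|^2+O(\eta^3)\asymp\eta^2 .
\]
Here $\ell^\circ\neq0$ because $\ell$ is unbounded and its marginal integrals are bounded. The functions $m_{ij}(s)=\int(u^i_s-e_i)e_j\,dx$ are $O(\eta)$ in $L^2[0,1]$. So $(D,e_i\otimes e_j)=\int m_{1i}m_{2j}=O(\eta^2)$. The contraction of $D$ with $e_j$ in its first variable has squared norm $\iint m_{1j}(s)m_{1j}(t)K_{22}^\circ(s,t)=O(\eta^3)$, and likewise in the second variable. Thus $\|\Pi\tilde D\Pi\|=O(\eta^2)$ and $\|\tilde D\Pi\|=O(\eta^{3/2})$.

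In particular, the symmetrized kernel has squared norm $(1+c_\rho^2)/2+O(\eta^2)$. The normalized operator can therefore be written $A=A_\infty+E$, where $A_\infty=\Pi A_\infty\Pi$ has non-zero eigenvalues exactly $a_\pm$, and
\[
\|E\|\asymp\|(I-\Pi)E(I-\Pi)\|\asymp\eta,\qquad\|\Pi E\Pi\|=O(\eta^2).
\]
For $r\ge2$ we obtain $\operatorname{tr}A^r-\operatorname{tr}A_\infty^r=r\operatorname{tr}(A_\infty^{r-1}E)+O(\|E\|^2)=O(\eta^2)$. So $\Delta\lesssim M\lesssim\eta^2$. Conversely, $\sqrt\Delta=\|P(A)\|$ and
\[
(I-\Pi)P(A)(I-\Pi)=P'(0)(I-\Pi)E(I-\Pi)+O(\eta^2).
\]
Since $P'(0)\ne0$, this gives $\Delta\gtrsim\eta^2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:chaos}}\label{sec:proof}

Put $a_k=0$ for $k>q$, and let $I_j=\{k:a_k=b_j\}$. For a given ordering of $(\alpha_k)$ define
\[
s_j=\sum_{k\in I_j}(\alpha_k-b_j),\qquad v_j=\sum_{k\in I_j}(\alpha_k-b_j)^2,\qquad\tau^2=\sum_{k>q}\alpha_k^2 .
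\]
The first estimate of the next lemma, and its proof, follow \cite[Section 2.1]{AAPS19}.

\begin{lem}\label{lem:coef}
The following hold whether or not the $a_k$ are distinct.
\begin{enumerate}
\item[(i)] There is $M_0>0$ such that, if $M\le M_0$, the $\alpha_k$ can be reordered so that
\[
\|\alpha-a\|_2^2\asymp\Delta\lesssim M,\qquad M\asymp\sum_j(|s_j|+v_j)+\tau^2,\qquad\tau=\tau(F).
\]
\item[(ii)] Under {\rm(C)}, $M\lesssim d_2(F,F_\infty)\le\WW_p(F,F_\infty)$ for all $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The polynomial $P^2$ is a combination of $x^2,\dots,x^{2d+2}$ that vanishes at every $a_k$. So $\Delta\lesssim M$. Let $a_k'$ be a root of $P$ nearest to $\alpha_k$. The roots are simple, hence $\|\alpha-a'\|_2^2\asymp\Delta$. In particular $b_j$ occurs a finite number $n_j$ of times in $a'$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_j(n_j-|I_j|)b_j^r\Big|\lesssim M+\|\alpha-a'\|_2\lesssim\sqrt M,\qquad 2\le r\le d+1 .
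\]
The matrix $(b_j^r)$ is invertible and the $n_j$ are integers. So $n_j=|I_j|$ if $M_0$ is small, and we reorder to get $a'=a$. For small $M_0$ the first $q$ coefficients are then the largest in modulus.

Let $z=((s_j),(v_j),\tau^2)\in\R^{2d+1}$, and let $|z|\ge\|\alpha-a\|_2^2$ be its $\ell^1$ norm. If $h\in C^3[-1,1]$ and $h(0)=h'(0)=0$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\sum_kh(\alpha_k)-\sum_kh(a_k)=\Lambda_z(h)+O\big(\|h'''\|_\infty\sqrt{M_0}\,|z|\big),
\end{equation}
where
\[
\Lambda_z(h)=\sum_j\big(h'(b_j)s_j+\tfrac12h''(b_j)v_j\big)+\tfrac12h''(0)\tau^2 .
\]
By Hermite interpolation, the numbers $h'(b_j),h''(b_j),h''(0)$ can be prescribed freely with $h$ in the span of $x^2,\dots,x^{2d+2}$. The linear map $z\mapsto(\Lambda_z(x^r))_{2\le r\le2d+2}$ is therefore injective on $\R^{2d+1}$. For small $M_0$, \eqref{eq:taylor} now gives $M\asymp|z|$.

(ii) In the second alternative of (C), infinitely many cumulants of $W_1$ are non-zero. Indeed, otherwise $\varphi_{W_1}$ would be the exponential of a polynomial, and $W_1$ would be Gaussian by Marcinkiewicz's theorem.

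On $[-1,1]$, the characteristic function of a centered variable with unit variance stays within $1/2$ of $1$. So $\psi=\log\varphi_{W_1}$ is smooth there. With $h_t(x)=\psi(tx)$ and $|t|\le1$,
\[
\Big|\sum_kh_t(\alpha_k)-\sum_kh_t(a_k)\Big|=|\log\varphi_F(t)-\log\varphi_{F_\infty}(t)|\lesssim d_2(F,F_\infty).
\]
We claim that $\sup_{|t|\le1}|\Lambda_z(h_t)|$ is a norm on $\R^{2d+1}$. If it vanishes, differentiation at $t=0$ gives $\Lambda_z(x^r)=0$ whenever $\kappa_r(W_1)\ne0$. In the first alternative of (C), this forces $z=0$ by the proof of (i). In the second, the sequences $rb_j^{r-1}$ and $r(r-1)b_j^{r-2}$ have pairwise different orders as $r\to\infty$. So all $s_j$ and $v_j$ vanish, and $r=2$ gives $z=0$. The claim and \eqref{eq:taylor} yield $M\asymp|z|\lesssim d_2(F,F_\infty)$ for $M\le M_0$, after decreasing $M_0$.

Since $M\le2$, it remains to show that $d_2(F_n,F_\infty)\to0$ implies $M(F_n)\to0$. By Rosenthal's inequality each moment of $F_n$ is bounded, so all cumulants converge. This settles the first alternative. In the second, sort all coefficients in decreasing order, so that the $k$th is at most $k^{-1/2}$. Any coordinatewise subsequential limit $\alpha^*$ satisfies $\sum(\alpha^*_k)^r=\sum a_k^r$ for infinitely many $r\ge3$, by dominated convergence. Letting $r\to\infty$ identifies the entries one by one, so $\alpha^*=a$. All the sequences are unit vectors, so the convergence holds in $\ell^2$, and $M(F_n)\to0$.
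\end{proof}

We turn to the theorems. All quantities in their estimates are bounded. If $M>M_0$, the upper bounds are therefore trivial, and the lower bounds follow from Lemma \ref{lem:coef}(ii). In Steps 1--3 we assume $M\le M_0$ and use the ordering of Lemma \ref{lem:coef}(i).

\medskip\noindent\textbf{Step 1}: (Separating the remainder) Write $F=F_0+\tau R$, where $F_0=\sum_{k\le q}\alpha_kW_k$ and $R$ belongs to
\[
\mathcal R=\Big\{\sum_{k>q}y_kW_k:\ \sum_ky_k^2=1\Big\}.
\]
This family is bounded, by Rosenthal's inequality. If the $a_k$ are distinct, then
\begin{equation}\label{eq:head}
\WW_p(F_0,F_\infty)\lesssim M,
\end{equation}
because $\|F_0-F_\infty\|_p\lesssim\sum_j|s_j|$. From \eqref{eq:head} and the triangle inequality,
\begin{equation}\label{eq:reduce}
\big|\WW_p(F,F_\infty)-\WW_p(F_\infty+\tau R,F_\infty)\big|\lesssim M .
\end{equation}
For distinct $a_k$ we also have $\tau\lesssim\sqrt\Delta\lesssim\tau+M$. The function $\omega_p$ is Lipschitz, so \eqref{eq:doubling} gives
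\begin{equation}\label{eq:swap}
M+\omega_p(\tau)\asymp M+\omega_p(\sqrt\Delta).
\end{equation}
By Theorem \ref{thm:noise} and \eqref{eq:doubling}, $\WW_p(F_\infty+\tau R,F_\infty)\lesssim\omega_p(\tau)$. This proves Theorem \ref{thm:main}(a).

\medskip\noindent\textbf{Step 2}: (The lower bound) By \eqref{eq:reduce}, \eqref{eq:swap} and Lemma \ref{lem:coef}(ii), part (b) follows once we show that, under (R) and for small $\tau$,
\begin{equation}\label{eq:low}
\WW_p(F_\infty+\tau R,F_\infty)\gtrsim\omega_p(\tau),\qquad R\in\mathcal R .
\end{equation}

If $W_1$ has an atom, then $F_\infty$ has an atom $x_0$, of mass $\pi_0$ say. Testing against the $1$-Lipschitz function $(\tau-|x-x_0|)_+$ gives
\[
\frac{\WW_1(F_\infty+\tau R,F_\infty)}\tau\ge\pi_0\,\E\min(|R|,1)-\Prob(0<|F_\infty-x_0|\le\sqrt\tau)-\Prob(|R|\ge\tau^{-1/2}-1).
\]
The first term is bounded below, since $\E R^2=1$ and $\E R^4\le C$. The other two tend to $0$ uniformly as $\tau\to0$. With \eqref{eq:omega}, this proves \eqref{eq:low}. The same argument with $R=G$ gives $\omega_p(\tau)\asymp\tau$.

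In the other cases of (R) we show that $\mathcal R$ is $p$-regular; then \eqref{eq:low} follows from Theorem \ref{thm:noise}. An absolutely continuous part implies Cram\'er's condition, by the Riemann--Lebesgue lemma. Cram\'er's condition and $\E W_1^2=1$ give $|\varphi_{W_1}(t)|\le\exp(-\theta\min(t^2,1))$ for some $\theta>0$. This bound passes to $R$, because $\sum_k\min(y_k^2t^2,1)\ge\min(t^2,1)$.

For $p=1$ we must also decompose the law of the sum of two copies of $R$. The convolution square of a bounded integrable function is continuous. Hence the law of $W_1+W_2$ dominates $\pi_1$ times a uniform law on an interval, for some $\pi_1\in(0,1)$. The sum of two copies of $R$ thus has the law of
\[
\sum_ky_k\big(\iota_kU_k+(1-\iota_k)U'_k\big),
\]
where all variables are independent, the $\iota_k$ are Bernoulli$(\pi_1)$, and the $U_k$ have that uniform law. The variable $Q=\sum_ky_k^2\iota_k\in[0,1]$ has mean $\pi_1$, so $\Prob(Q\ge\pi_1/2)\ge\pi_1/2$. On this event, and conditionally on $(\iota_k,U'_k)_k$, the sum is log-concave with variance bounded below. Its density is then unimodal and bounded by a constant, so a translation by $y$ changes it by at most $C|y|$ in $L^1$. We take for $\nu$ the law of the sum given $Q\ge\pi_1/2$, and decrease $\theta$ if needed. This proves Theorem \ref{thm:main}(b).

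\medskip\noindent\textbf{Step 3}: (Repeated eigenvalues) On the second chaos, (C) and (R) hold. We show that \eqref{eq:head} remains true with multiplicities. By independence it suffices to treat one block $I_j$. Put $m=|I_j|$ and $\bar\alpha=b_j+s_j/m$. Then
\[
\sum_{k\in I_j}\alpha_k(N_k^2-1)=\bar\alpha\big(T(1+Y)-m\big),\qquad T=\sum_{k\in I_j}N_k^2,\quad Y=\sum_{k\in I_j}\Big(\frac{\alpha_k}{\bar\alpha}-1\Big)\frac{N_k^2}T .
\]
The variable $Y$ is independent of $T$, it is centered by exchangeability, and $|Y|\le C\sqrt{v_j}$. Let $g_T$ be the $\chi^2_m$ density. For $x>0$ and $|y|\le1/2$, direct differentiation gives
\[
\big|\partial_y^2\,\Phi_T\big(x/(1+y)\big)\big|\lesssim(x+x^2)e^{|y|x}g_T(x).
\]
Since $\E Y=0$, it follows that $|\Phi_{T(1+Y)}(x)-\Phi_T(x)|\lesssim v_j(x+x^2)e^{Cx\sqrt{v_j}}g_T(x)$. For small $M_0$, Lemma \ref{lem:transport}(i) then gives $\WW_p(T(1+Y),T)\lesssim v_j$. Replacing $\bar\alpha$ by $b_j$ costs $O(|s_j|)$. This proves \eqref{eq:head}, and hence \eqref{eq:reduce}.

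Steps 1 and 2 now give $\WW_p(F,F_\infty)\asymp M+\omega_p(\tau)$, and $\omega_p\asymp\Omega_p$ by Proposition \ref{prop:modulus}. For distinct $a_k$, \eqref{eq:swap} allows us to replace $\tau$ by $\sqrt\Delta$. Finally, Taylor's formula gives $d_2(F,F_\infty)\le\tau^2/2+\WW_1(F_0,F_\infty)\lesssim M$, and the reverse bound is Lemma \ref{lem:coef}(ii). Theorem \ref{thm:chaos} is proved.

\medskip\noindent\textbf{Step 4}: (A singular law) It remains to prove Theorem \ref{thm:main}(c). Let $Y$ be bounded, centered and integer-valued, and let $B$ be uniform on $\{-n,\dots,n\}$. The functions $\Phi_{B+Y}$ and $\Phi_B$ agree except within a bounded distance of $\pm n$, where they differ by $O(1/n)$. Also, the two quantile functions differ by at most $\|Y\|_\infty$. Hence
\begin{equation}\label{eq:lattice}
\WW_r(B+Y,B)\to0\quad\text{as }n\to\infty,\qquad 1\le r<\infty .
\end{equation}

We construct $V_j=\sum_{i\le j}h_iB_i$, with independent, bounded, centered, integer-valued $B_i$, and with $h_{i-1}/h_i$ an integer. Let $h_1=1$, and let $B_1$ equal $2$ or $-1$ with probabilities $1/3$ and $2/3$. Then $\kappa_3(B_1)=2$ and $\kappa_4(B_1)=-6$. Given $V_{j-1}$, let $Y_j$ be an independent copy of the integer-valued variable $V_{j-1}/h_{j-1}$. By \eqref{eq:lattice}, choose $B_j$ with $\WW_j(B_j+Y_j,B_j)\le1/j$. Then choose $h_j$ so small that
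\[
h_j\|B_j\|_\infty\le c_02^{-j}h_{j-1},\qquad h_j\le h_{j-1}^2/j .
\]
The limit $V=\lim V_j$ satisfies $|V-V_j|\le c_02^{-j}h_j$. For a small constant $c_0$, its third and fourth cumulants are non-zero. Let $W_1=V/\|V\|_2$ and $F_\infty=W_1$, so that (C) holds.

Put $\eps_j=h_j/h_{j-1}$. Then $\eps_j\ge h_j$ and $\eps_j^2\le h_j/j$. If $V'$ is an independent copy of $V$, then $V+\eps_jV'$ is within $o(h_j)$ of a copy of $V_{j-1}+h_j(B_j+Y_j)$. By the choice of $B_j$, we get $\WW_p(V+\eps_jV',V)=o(h_j)$ for each $p$. So $F_j=(1-\eps_j^2)^{1/2}W_1+\eps_jW_2$ satisfies
\[
\WW_p(F_j,F_\infty)=o(h_j),\qquad \Delta(F_j)\asymp\eps_j^2 .
\]
On the other hand, test against the $1$-Lipschitz function $\operatorname{dist}(\cdot,h_j\mathbb Z)$. Its mean at $V$ is $o(h_j)$. Its mean at $V+\eps_j\|V\|_2G$ is at least $ch_j$, because modulo $h_j$ this variable has a density bounded by $C/h_j$. With \eqref{eq:doubling}, this gives $\omega_p(\sqrt{\Delta(F_j)})\gtrsim\omega_1(\eps_j)\gtrsim h_j$. The inequality in (b) therefore fails along $(F_j)$. \qed

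\end{document}
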